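\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corol}[Theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\vol}{d{\rm Vol}_g}

\begin{document}

\title[A short proof of semi-classical resolvent estimates]{A short proof of the semi-classical resolvent estimates for $L^\infty$ potentials on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Vodev's resolvent bounds for Schr\"odinger operators with bounded real potentials on manifolds with an expanding end. Both Carleman estimates used in the proof come from one divergence identity, and a single explicit weight serves for all the ends considered. The argument needs fewer hypotheses than the original one. On ends growing like $r^k$, $k<1$, it gives the better bound $\exp(Ch^{-1-1/(3k)})$.
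\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note gives a simpler proof of the main theorem of Vodev \cite{V2}. We begin with the setting of that paper. Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\ge2$ whose boundary $\partial M$ is smooth, compact and possibly empty. Assume that $M=X\cup Y$, where $X$ is compact and connected, $\partial X=\partial M\cup\partial Y$, and
$$Y=[r_0,\infty)\times S,\qquad g|_Y=dr^2+\sigma(r),\qquad r_0>0.$$
Here $\sigma(r)$ is a smooth family of metrics on a closed manifold $S$. We write $Y_r=[r,\infty)\times S$, and on $Y$ a prime stands for $\partial_r$. The growth of the end is described by one of the functions
\begin{equation}\label{f}
f(r)=r^k,\quad k>0,\qquad\text{or}\qquad f(r)=e^{r^\alpha},\quad 0<\alpha\le1,
\end{equation}
in the sense that, for some fixed metric $\omega$ on $S$, the dual metrics satisfy
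\begin{equation}\label{metric}
\left|\sigma^{-1}-f^{-2}\omega^{-1}\right|_\omega\le Cf^{-3},\qquad
\left|\left(\sigma^{-1}-f^{-2}\omega^{-1}\right)'\right|_\omega\le Cf'f^{-4}.
\end{equation}

On $Y$ write $\vol=p(r,\theta)\,dr\,d\theta$, with $d\theta$ a fixed smooth positive density on $S$. Let $\Delta_g\le0$ be the Laplace--Beltrami operator. Let $\Delta_0=\dv\nabla$, where the gradient is that of $g$ and the divergence is that of $dr\,d\theta$. The product rule gives
\begin{equation}\label{conj}
p^{1/2}\Delta_g\,p^{-1/2}=\Delta_0-q,\qquad q:=-p^{1/2}\Delta_g(p^{-1/2}).
\end{equation}
The effective potential $q$ is required to satisfy, for large $r$,
\begin{equation}\label{q}
|q-q_0|\le Cr^{-1}f^{-2},\qquad
q_0:=\frac{n-1}{2}\left(\frac{f'}{f}\right)'+\frac{(n-1)^2}{4}\left(\frac{f'}{f}\right)^2.
\end{equation}
Finally, let $V\in L^\infty(M)$ be real-valued, with
\begin{equation}\label{V}
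|V|\le Cr^{-\delta}f^{-2}\quad\text{on }Y,\quad\text{for some }\delta\ge1.
\end{equation}

Denote by $P(h)$ the Dirichlet realization of $-h^2\Delta_g+V$ on $L^2=L^2(M,\vol)$. For $s>1/2$ let $\chi_s$ be a smooth positive function equal to $1$ on $X$ and to $r^{-s}$ on $Y_{r_0+1}$. For a fixed energy $E>0$ put
$$R_s^\pm(h,\varepsilon)=\log\left\|\chi_s(P(h)-E\pm i\varepsilon)^{-1}\chi_s\right\|_{L^2\to L^2}.$$

\begin{Theorem}\label{main}
Assume \eqref{f}, \eqref{metric}, \eqref{q} and \eqref{V}, and let $E>0$, $s>1/2$. There are $C,h_0>0$ such that, for $0<h\le h_0$ and $0<\varepsilon\le1$,
\begin{equation}\label{bound}
R_s^\pm(h,\varepsilon)\le
\begin{cases}
Ch^{-1-\frac1{3k}}&\text{if } f=r^k,\ k<1,\\
Ch^{-4/3}\log(h^{-1})&\text{if } f=r,\\
Ch^{-4/3}&\text{if } f=r^k,\ k>1,\ \text{ or } f=e^{r^\alpha}.
\end{cases}
\end{equation}
\end{Theorem}

This contains all of \cite[Theorem 1.1]{V2}. The last two bounds are the same as there. For $k<1$ the bound in \cite{V2} is
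$$Ch^{-4/3-m_0(1-k)}\left(\log(h^{-1})\right)^{\frac{1-k}{\delta-1}},\qquad m_0=\max\left\{\tfrac2{3k},\tfrac1{\delta-1}\right\},$$
or $Ch^{-2(k+1)/(3k)}$ when $V$ has compact support. Both follow from \eqref{bound}, since
$$1+\tfrac1{3k}<\tfrac{2(k+1)}{3k}\le\tfrac43+m_0(1-k).$$
We also do without three assumptions of \cite{V2}: that $\delta>1$, that $\delta>1+3\alpha/4$ when $f=e^{r^\alpha}$, and that $q_0'\le Cr^{-1}f^{-2}$. The choices $f=r$ and $f=e^r$ give

\begin{corol}
For real, bounded, compactly supported $V$, the quantity $R_s^\pm(h,\varepsilon)$ is at most $Ch^{-4/3}\log(h^{-1})$ if the end is asymptotically Euclidean in the above sense, and at most $Ch^{-4/3}$ if it is asymptotically hyperbolic.
\end{corol}

For smooth perturbations of the Euclidean Laplacian, Burq \cite{B1,B2} proved that $R_s^\pm\le Ch^{-1}$. Cardoso and Vodev \cite{CV} extended this to manifolds, and Datchev \cite{D} gave an elementary proof in $\mathbb R^n$, $n\ne2$, which allows Lipschitz potentials. For bounded potentials in $\mathbb R^n$, the bound $Ch^{-4/3}\log(h^{-1})$ is due to Klopp and Vogel \cite{KV} and Shapiro \cite{S} in the compactly supported case, and to Vodev \cite{V1} for sufficiently decaying potentials. Galkowski and Shapiro \cite{GS} simplified the construction of the weights in $\mathbb R^n$ and, in that setting, require less decay than \eqref{V}. Exterior domains are treated in \cite{V3} by the method of \cite{V2}.

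As in \cite{KV} and \cite{V2}, we combine a Carleman estimate on a compact set with one on the end. The simplification lies in the proofs of these two estimates.

On the compact set, \cite{V2} and \cite{V3} quote the local estimates of Lebeau and Robbiano \cite{LR} and propagate them along chains of balls. In Section 2 we instead integrate one identity of Rellich type. The ingredients are classical: H\"ormander's exponential convexification, and the device of Fursikov and Imanuvilov \cite{FI} of moving the critical points of a Morse function out of the way. For the use of such identities in resolvent estimates see Rodnianski and Tao \cite{RT}.

On the end, the same identity becomes the energy computation of \cite{CV,D,V1}. It involves a phase $\varphi$, a weight $\mu$ and the function $Q=Eh^{-2}+\varphi'^2-q_0$. The main work in \cite{V2} and \cite{GS} is to construct $\mu$ and $\varphi$ piecewise and to check, region by region, that $(\mu Q)'$ is positive enough. In Section 3 we \emph{define}
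$$\mu=\beta/Q,$$
where $\beta$ is a fixed bounded increasing function. Then $(\mu Q)'=\beta'$ exactly, and $\mu$ is bounded without any truncation. Since the growth of $\sigma$ restricts the weights only through a lower bound, they can be built from powers of $r$, and exponential ends reduce to the case $k=2$. Our choice of $\mu$ is modelled on the Sonin--P\'olya function $y^2+y'^2/Q$ for the equation $y''+Qy=0$ (see \cite[\S7.31]{Sz}). A related choice appears in \cite[Lemma 2.1]{D}, where on a bounded interval the phase is determined from the weight. A phase whose derivative has a power tail, like ours, is used in \cite{GS}.

Section 4 proves the estimate on the end, and Section 5 joins the two estimates in the standard way. Apart from elliptic regularity, we quote only two elementary facts of differential topology, which are stated in Section 2.

\section{A Carleman estimate on compact sets}

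From now on $\lambda=h^{-1}\ge1$, $0<\varepsilon\le 1$ and
$$H=-\lambda^2(P(h)-E\pm i\varepsilon)=\Delta_g+\lambda^2(E-V\mp i\varepsilon).$$
The domain of $P(h)$ is $\mathcal D=\{u\in H^1_0(M):\Delta_gu\in L^2\}$. By elliptic regularity its elements are in $H^2$ on compact sets, up to $\partial M$. We write $\|\cdot\|$ for the norm in $L^2$, and $\|u\|_{H^1}^2=\|u\|^2+\|\nabla u\|^2$. Constants, including those implied by $\lesssim$, never depend on $u$, $\lambda$, $\varepsilon$ or the parameters $\ell$, $t$ introduced below.

In the following identity, $\dv$ is the divergence for an arbitrary smooth positive density, and $\Delta=\dv\nabla$.

\begin{lemma}\label{identity}
Let $\rho$ be smooth and real, and let $T=\nabla\rho$. Let $Q$ and $\mu=\mu(\rho)$ be real and locally Lipschitz, and write $\mu'=d\mu/d\rho$. For $v\in H^2_{\rm loc}$, the vector field
$$J=2\re\left(\overline{Tv}\,\nabla v\right)+\left(Q|v|^2-|\nabla v|^2\right)T$$
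satisfies
\begin{equation}\label{id}
\begin{split}
\dv(\mu J)={}&2\mu\re\left(\overline{Tv}\,(\Delta v+Qv)\right)+2\mu'|Tv|^2\\
&+2\mu\nabla^2\rho(\nabla v,\nabla\bar v)-\dv(\mu T)|\nabla v|^2+\dv(\mu QT)|v|^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Expand $\dv(\mu J)$ by the product rule, and use $T|v|^2=2\re(\overline{Tv}\,v)$ and
$2\re g(\nabla\overline{Tv},\nabla v)=2\nabla^2\rho(\nabla v,\nabla\bar v)+T|\nabla v|^2$.
\end{proof}

Since $\mu J\in W^{1,1}_{\rm loc}$, the divergence theorem applies to it.

\begin{Theorem}\label{interior}
For every compact $K\subset M$ there is $\gamma>0$ such that all $u\in\mathcal D$ supported in $K$ satisfy
$$\|u\|_{H^1}\le e^{\gamma\lambda^{4/3}}\|Hu\|.$$
\end{Theorem}

\begin{proof}
Take $R>r_0$ with $K\cap Y_R=\emptyset$, and let $\Omega$ be the closure of $M\setminus Y_{R+1}$. We use two facts.
\begin{itemize}
\item A compact manifold with boundary carries a smooth function $\rho\ge0$ which vanishes on the boundary and has finitely many critical points, all interior \cite[Theorem 2.5]{M1}.
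\item In a connected manifold without boundary, any point can be sent to any other by a diffeomorphism equal to the identity outside a compact set \cite[\S4, proof of the Homogeneity Lemma]{M2}.
\end{itemize}
Take such a $\rho$ on $\Omega$. As $n\ge2$, the interior of $\Omega$ stays connected when finitely many points are removed. So, composing $\rho$ with diffeomorphisms, we can move its critical points one at a time into $\{R<r<R+1\}$. After multiplying $\rho$ by a constant, we have $|T|\ge1$ on $K$ and $\partial_{\mathbf n}\rho\le0$ on $\partial\Omega$, where $\mathbf n$ is the outer unit normal. Fix $b\ge1$ so large that on $K$
\begin{equation}\label{b}
b|T|^2-\Delta_g\rho-2|\nabla^2\rho|\ge1,\qquad b|T|^4+\dv(|T|^2T)\ge1,
\end{equation}
the density being $\vol$. With a large parameter $\ell$, apply Lemma \ref{identity} to
$$\mu=e^{-b\rho},\qquad v=e^\phi u,\qquad Q=|\nabla\phi|^2-\Delta_g\phi,\qquad\text{where }\ \phi=\ell e^{b\rho}.$$
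Here
\begin{align*}
\Delta_gv+Qv&=e^\phi\Delta_gu+2b\ell e^{b\rho}\,Tv,\\
-\dv(\mu T)&=\mu\left(b|T|^2-\Delta_g\rho\right),\\
\dv(\mu QT)&=b^2\ell^2e^{b\rho}\left(b|T|^4+\dv(|T|^2T)\right)+O(\ell).
\end{align*}
For large $\ell$ and some $c>0$, \eqref{id} and \eqref{b} therefore give
\begin{align*}
\dv(\mu J)&\ge c\left(\ell|Tv|^2+|\nabla v|^2+\ell^2|v|^2\right)-2|Tv|\,|e^\phi\Delta_gu|\\
&\ge c\left(|\nabla v|^2+\ell^2|v|^2\right)-(c\ell)^{-1}|e^\phi\Delta_gu|^2.
\end{align*}
On $\partial\Omega$ we have $v=0$, hence $g(J,\mathbf n)=|\partial_{\mathbf n}v|^2\partial_{\mathbf n}\rho\le0$. Integrating over $\Omega$ and using $e^\phi|\nabla u|\lesssim|\nabla v|+\ell|v|$, we obtain
$$\int_\Omega e^{2\phi}\left(\ell|\nabla u|^2+\ell^3|u|^2\right)\lesssim\int_\Omega e^{2\phi}|\Delta_gu|^2\lesssim\int_\Omega e^{2\phi}\left(|Hu|^2+\lambda^4|u|^2\right).$$
The last term is absorbed if $\ell$ is a large constant multiple of $\lambda^{4/3}$. Since $0\le\phi\lesssim\ell$, the theorem follows.
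\end{proof}

\section{The phase and weight functions on $Y$}

When $f=e^{r^\alpha}$ we set $k=2$, so that $k$ is defined in all cases. Theorem \ref{main} gets stronger as $s$ decreases, so we may take $\nu:=2s-1>0$ as small as we wish. It stays fixed, and we assume $\nu\le\min\{1,k/2\}$. Put
$$\beta(r)=\exp(-r^{-\nu}),\qquad \kappa(r)=\beta'/\beta=\nu r^{-2s}.$$
For $r\ge1$ we have $e^{-1}\le\beta\le1$ and $\kappa\le k/(2r)$. The next lemma contains all that we use of the hypotheses.

\begin{lemma}\label{geometry}
If $\nu$ is small enough, there is $r_1\ge r_0+1$ such that on $Y_{r_1}$
\begin{gather}
\sigma'\ge\left(\frac{2k}{r}-\frac\kappa2\right)\sigma,\qquad |p'/p|\lesssim1,\label{convex}\\
|V|+|q-q_0|\lesssim r^{-1-2k},\qquad |q_0|\lesssim1,\qquad|q_0'|\lesssim\kappa.\label{decay}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{metric}, $(\sigma^{-1})'=-2(f'/f)\sigma^{-1}+O(f'f^{-4})$, and $\sigma^{-1}\gtrsim f^{-2}\omega^{-1}$ for large $r$. Since $\sigma'=-\sigma(\sigma^{-1})'\sigma$, the quadratic form $\sigma'$ lies between the two forms $2(f'/f)(1\pm C/f)\sigma$. Now $f'/f$ equals $k/r$ or $\alpha r^{\alpha-1}$. The lower bound on $\sigma'$ follows for large $r$, in the first case because $\nu<k$ and in the second because $\alpha>0$. Also $p'/p=\frac12{\rm tr}\,(\sigma^{-1}\sigma')$ is bounded.

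The first bound in \eqref{decay} follows from \eqref{q}, \eqref{V} and $f\gtrsim r^k$. The other two hold for small $\nu$ because $q_0$ is a finite linear combination of non-positive powers of $r$.
\end{proof}

Let $r_j=r_1+j-1$ for $j=2,3,4$. Given a parameter $t\ge1$, define $\tau\ge\lambda$ and $a\ge1$ by
$$\tau=t\lambda^{4/3},\qquad a^k=t\tau/\lambda=t^2\lambda^{1/3}.$$
For $r\ge r_1$ the phase $\varphi$ and the weight $\mu$ are given by
\begin{gather}
\varphi'=\psi:=\tau\beta\,r^{-k}\min\{1,a/r\},\qquad\varphi(r_2)=0,\label{phase}\\
\mu=\beta/Q,\qquad Q=E\lambda^2+\psi^2-q_0.\label{weight}
\end{gather}
Directly from the definitions, for large $\lambda$,
\begin{equation}\label{size}
\tau r^{-k-1}\lesssim\psi\le\tau r^{-k},\qquad \psi^2+\tfrac12E\lambda^2\le Q\lesssim\tau^2.
\end{equation}
In particular $\psi$, $Q$ and $\mu$ are positive and locally Lipschitz. The terms to be treated as errors are collected in
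$$W=\psi'+\lambda^2V+q-q_0.$$

\begin{lemma}\label{key}
There are $t_0$, $\lambda_0$ such that for $t\ge t_0$ and $\lambda\ge\lambda_0$ we have, almost everywhere on $Y_{r_1}$,
\begin{equation}\label{mu}
\frac\kappa2\le\frac{\mu'}{\mu}\le\frac{2k}{r}-\frac\kappa2
\end{equation}
and
\begin{equation}\label{W}
W^2\le\kappa\psi Q.
\end{equation}
\end{lemma}

\begin{proof}
We have
$$\frac{\mu'}{\mu}=\kappa+\frac{q_0'}{Q}+2D,\qquad D:=-\frac{\psi'}{\psi}\cdot\frac{\psi^2}{Q},$$
and $|q_0'|/Q\le\kappa/2$ for large $\lambda$. So \eqref{mu} follows once we know that $0\le D\le k/r-\kappa$. For $r<a$ this is clear, since $-\psi'/\psi=k/r-\kappa$ and $\psi^2\le Q$. For $r>a$ we have $-\psi'/\psi=(k+1)/r-\kappa$ and $\psi\le\tau a^{-k}=\lambda/t$. Thus $0\le D\lesssim t^{-2}r^{-1}$, and for large $t$ we get $D\le k/(2r)\le k/r-\kappa$.

Next, $Q\gtrsim\tau^2r^{-2k}$, because $\psi\gtrsim\tau r^{-k}$ for $r\le a$ and $\lambda\ge\tau r^{-k}$ for $r\ge a$. Also $Q\gtrsim\lambda\psi$ by \eqref{size}. These two bounds give, respectively,
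\begin{align*}
\kappa\psi Q&\gtrsim\tau^3r^{-2-3k-\nu}\ge t^3\lambda^4r^{-2-4k}\gtrsim t^3(\lambda^2V+q-q_0)^2,\\
\kappa\psi Q&\gtrsim\lambda r^{-2}\psi^2\gtrsim\lambda\psi'^2.
\end{align*}
Hence $W^2\lesssim(t^{-3}+\lambda^{-1})\kappa\psi Q$, which proves \eqref{W}.
\end{proof}

\section{A Carleman estimate on $Y_{r_1}$}

On $Y_{r_1}$ we use the pointwise norm $|u|_\tau^2=|u|^2+\tau^{-2}|u'|^2$. Put $\Phi=\sup\varphi$, which is finite by \eqref{phase}.

\begin{Theorem}\label{exterior}
Let $t\ge t_0$ and $\lambda\ge\lambda_0$. If $u\in\mathcal D$ is supported in $\{r>r_1\}$ and $r^sHu\in L^2$, then
\begin{equation}\label{ext}
\int_{Y_{r_1}}r^{-2s}e^{2\varphi}|u|_\tau^2\,\vol\lesssim\|r^se^\varphi Hu\|^2+\varepsilon\tau e^{2\Phi}\|u\|_{H^1}^2.
\end{equation}
\end{Theorem}

\begin{proof}
Set $v=p^{1/2}e^\varphi u$ and $G=p^{1/2}e^\varphi Hu$. Since $\psi+p'/(2p)=O(\tau)$,
\begin{equation}\label{equiv}
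|v|_\tau^2\lesssim pe^{2\varphi}|u|_\tau^2\lesssim|v|_\tau^2.
\end{equation}
By \eqref{conj},
\begin{equation}\label{eqv}
\Delta_0v+Qv=2\psi v'+Wv+G\pm i\varepsilon\lambda^2v.
\end{equation}
Apply Lemma \ref{identity} with $\rho=r$, the density $dr\,d\theta$, and $\mu$, $Q$ as in \eqref{weight}. Then $T=\partial_r$, $\dv T=0$, $2\nabla^2r=\sigma'$ and $\mu Q=\beta$. If $\xi$ denotes the part of $\nabla v$ tangent to $S$, the identity reads
$$\dv(\mu J)=2\mu\re\left(\bar v'(\Delta_0v+Qv)\right)+\mu'|v'|^2+\beta'|v|^2+(\mu\sigma'-\mu'\sigma)(\xi,\bar\xi).$$
The last term is non-negative by \eqref{convex} and \eqref{mu}.\footnote{This step corresponds to \cite[Lemma 4.2]{V2}. In the arXiv version of that paper the weight $\mu=(f-b)^2$ makes $\mu f^{-2}$ increasing, whereas the proof of the lemma takes its derivative to be negative. We use neither that weight nor that lemma.} Inserting \eqref{eqv}, we find
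$$\dv(\mu J)\ge(\mu'+4\mu\psi)|v'|^2+\beta'|v|^2-2\mu|v'|\left(|Wv|+|G|+\varepsilon\lambda^2|v|\right).$$
By \eqref{W} we have $\mu W^2/\psi\le\kappa\beta=\beta'$. Hence
$$2\mu|v'||Wv|\le4\mu\psi|v'|^2+\frac{\beta'}4|v|^2,\qquad
2\mu|v'||G|\le\frac{\mu'}2|v'|^2+\frac{2\mu^2}{\mu'}|G|^2.$$
Moreover $\tau^{-2}\lesssim\mu\lesssim\lambda^{-2}$ by \eqref{size}, so \eqref{mu} gives $\mu'\gtrsim\tau^{-2}r^{-2s}$ and $\mu^2/\mu'\lesssim r^{2s}$. As $\beta'\gtrsim r^{-2s}$ and $2|v||v'|\le\tau|v|_\tau^2$, we conclude that
\begin{equation}\label{pointwise}
\dv(\mu J)\ge c\,r^{-2s}|v|_\tau^2-Cr^{2s}|G|^2-C\varepsilon\tau|v|_\tau^2
\end{equation}
with $c>0$. The integral of the left-hand side over $[r_1,R]\times S$ equals
$$\int_{\{r=R\}}\left(\mu|v'|^2-\mu|\xi|^2+\beta|v|^2\right)d\theta\le C\int_{\{r=R\}}\left(|v'|^2+|v|^2\right)d\theta.$$
Since $u\in H^1$ and $\varphi$ is bounded, \eqref{equiv} shows that the last expression is an integrable function of $R$. It therefore tends to zero along some sequence $R\to\infty$. Integrating \eqref{pointwise}, passing to the limit along this sequence and using \eqref{equiv}, we get \eqref{ext}.
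\end{proof}

\section{Proof of Theorem \ref{main}}

Let $w\in L^2$ and $u=(P(h)-E\pm i\varepsilon)^{-1}\chi_sw\in\mathcal D$. Introduce the finite quantities
$$A=\|\chi_s^{-1}Hu\|=\lambda^2\|w\|,\qquad N=\|u\|^2_{H^1(M\setminus Y_{r_2})},\qquad I=\int_{Y_{r_2}}r^{-2s}e^{2\varphi}|u|_\tau^2\,\vol.$$
Since $\varphi\ge0$ on $Y_{r_2}$, we have $\|\chi_su\|^2\lesssim N+I$. The imaginary and real parts of $\langle Hu,u\rangle$ give
$$\varepsilon\lambda^2\|u\|^2\le A\|\chi_su\|,\qquad\|\nabla u\|^2\lesssim\lambda^2\|u\|^2+A\|\chi_su\|,$$
and therefore
\begin{equation}\label{green}
\varepsilon\|u\|_{H^1}^2\lesssim A\|\chi_su\|.
\end{equation}

Fix smooth cutoffs $\eta_1$, $\eta_2$ which on $Y$ depend only on $r$. Let $\eta_1$ be supported in $\{r>r_1\}$ and equal to $1$ on $Y_{r_2}$. Let $\eta_2$ equal $1$ outside $Y_{r_3}$ and $0$ on $Y_{r_4}$. Then $|[H,\eta_j]u|\lesssim|u|+|u'|$.

The first commutator is supported in $\{r_1\le r\le r_2\}$, where $\varphi\le0$. So Theorem \ref{exterior} for $\eta_1u$, together with \eqref{green}, yields
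\begin{equation}\label{I}
I\lesssim N+e^{2\Phi}\left(A^2+\tau A\|\chi_su\|\right).
\end{equation}
The second commutator is supported in $\{r_3\le r\le r_4\}$. There $c\tau\le\varphi\le\Phi$ by \eqref{size}, with $c>0$ independent of $t$ and $\lambda$. So Theorem \ref{interior} for $\eta_2u$ yields
$$N\lesssim e^{2\gamma\lambda^{4/3}}\left(A^2+\tau^2e^{-2c\tau}I\right).$$
Now fix $t=\max\{1,t_0,2\gamma/c\}$. Then $2\gamma\lambda^{4/3}\le c\tau\le\Phi$, whence
\begin{equation}\label{N}
N\lesssim e^{\Phi}A^2+\tau^2e^{-c\tau}I.
\end{equation}
Since $\tau^2e^{-c\tau}\to0$ as $\lambda\to\infty$, for large $\lambda$ the inequalities \eqref{I} and \eqref{N} imply
$$\|\chi_su\|^2\lesssim N+I\lesssim e^{2\Phi}\left(A^2+\tau A\|\chi_su\|\right).$$
It follows that $\|\chi_su\|\lesssim\tau e^{2\Phi}A=\tau\lambda^2e^{2\Phi}\|w\|$. As $\Phi\ge c\tau$, we obtain from \eqref{phase}, for small $h$,
$$R_s^\pm(h,\varepsilon)\le3\Phi\le3\tau\left(\int_1^ar^{-k}\,dr+\frac{a^{1-k}}{k}\right).$$
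Recall that $\tau=th^{-4/3}$ and $a=t^{2/k}h^{-1/(3k)}$, with $t$ now fixed. If $k<1$, the right-hand side is $O(\tau a^{1-k})=O(h^{-1-1/(3k)})$. If $k=1$, it is $O(h^{-4/3}\log(h^{-1}))$. If $k>1$, which includes the case $f=e^{r^\alpha}$, it is $O(h^{-4/3})$. This proves \eqref{bound}.\qed

\end{document}
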